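\documentclass[11pt,a4paper]{amsart}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\oT}{\mathrm{1T}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\IHX}{\mathrm{IHX}}
\newcommand{\STU}{\mathrm{STU}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}

\title[Rooted forests and the Goussarov--Habiro Lie algebra]{Rooted forests and the rational Goussarov--Habiro Lie algebra of string links}
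\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dular proved that tree diagrams modulo $\oT$, $\AS$, $\IHX$ and $\STU^2$ present both the primitive Feynman diagrams and the Goussarov--Habiro Lie algebra of string links, over $\Q$. We give a short proof. Marking one tree of a forest and sliding it to the top yields, by a single induction, a map from forests to trees. In degree $n$ this map inverts the natural map from trees to primitive diagrams up to the factor $n$, already over $\Z$. On the geometric side, the relations $\IHX$ and $\STU^2$ and the leading term of the Kontsevich integral are all deduced from the move that slides one clasper leaf past another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $L(m)$ be the monoid, under stacking, of isotopy classes of unframed string links on $m$ strands in the cylinder $D^2\times[0,1]$. Goussarov \cite{Gus00} and Habiro \cite{Hab00} filtered it by \emph{$C_n$-equivalence}, the relation generated by surgeries along tree claspers of degree $n$. Let $L_n(m)$ consist of the string links that are $C_n$-equivalent to the trivial one. The quotients $\Ls_nL(m)=L_n(m)/C_{n+1}$ are abelian groups, and group commutators make their sum
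\[
\Ls L(m)=\bigoplus_{n\geq1}\Ls_nL(m)
\]
a graded Lie algebra over $\Z$, the \emph{Goussarov--Habiro Lie algebra}.

A tree diagram on $m$ strands can be thickened to a clasper, and the resulting surgeries generate $\Ls L(m)$. In the opposite direction, the Kontsevich integral $Z$ sends a string link to a series in the Hopf algebra $\As^{\FI}(m)_\Q$ of Feynman diagrams. One is thus led to ask which relations hold among trees, both in $\Ls L(m)$ and in $\As^{\FI}(m)_\Q$.

For $m=1$, Conant \cite{Con08} showed that one relation, called $\STU^2$, has to be added to the usual ones. He works modulo products of diagrams, which recovers the primitive part only in the commutative case. Dular \cite{Dul26} answered the question over $\Q$ for every $m$. His proof presents each step of the primitive filtration of $\As^{\FI}(m)_\Q$. To do so it computes the cycles in certain graphs of forests, introduces a hexagon relation, passes through a finite covering, and averages over all orderings of the trees in a forest. The relations are then checked on claspers with the zip construction, and $Z$ is computed on parenthesized tangles. We know of no other proof for general $m$.

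\subsection{Results and strategy}

\subsubsection{Main result}
Let $\Ds^T(m)$ be the set of tree diagrams on $m$ strands, and put
\[
\Ls^{\FI}(m)=\Z\Ds^T(m)/\langle\oT,\AS,\IHX,\STU^2\rangle .
\]
The relations are recalled in Section \ref{sec:diagrams}. Let $\iota\colon\Ls^{\FI}(m)\to\As^{\FI}(m)$ send each tree to itself. We give a new proof of the main theorem of \cite{Dul26}.

\begin{theoremIntro}[Dular's presentation]\label{thm:main}
For every $m\geq1$, the map $\iota$ and the realization $R$ of trees by clasper surgery are isomorphisms of graded Lie algebras over $\Q$,
\[
\Prim(\As^{\FI}(m)_\Q)\xleftarrow[\cong]{\ \iota\ }\Ls^{\FI}(m)_\Q\xrightarrow[\cong]{\ R\ }\Ls L(m)_\Q .
\]
Under the identification $\iota$, the inverse of $R$ sends $[\gamma]\in\Ls_nL(m)$ to the degree $n$ part of $Z(\gamma)$.
\end{theoremIntro}

\subsubsection{Strategy and side results}
The core of the proof is the following statement, whose integral form appears to be new.

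\begin{theoremIntro}[An inverse up to the degree (Theorem \ref{thm:dynkin})]\label{thmI:dynkin}
There is a graded $\Z$-linear map $\Phi\colon\As^{\FI}(m)\to\Ls^{\FI}(m)$ such that, in degree $n$, the composite $\Phi\iota$ is multiplication by $n$, and $\iota\Phi$ is multiplication by $n$ on primitive elements.
\end{theoremIntro}

To define $\Phi$, mark one tree of a forest as the \emph{root} and slide its legs above all the others. Each slide creates a term in which the root has absorbed another tree, and we treat that term in the same way. Whenever the root reaches the top with other trees left below it, the term is discarded. Only trees survive.

The marking is what shortens the proof. Two available slides never share a leg, so the order of the slides is controlled by squares alone and no hexagon occurs. The process has a preferred end point, so there is nothing to average. Finally, we remove the marking by summing over all roots, weighted by their degrees. The sum respects $\STU$ because degrees add when two trees merge.

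The geometric half is the following statement, also due to Dular.

\begin{theoremIntro}[Realization and tree preservation (Theorems \ref{thm:realization} and \ref{thm:preservation})]
Clasper surgery defines a surjection $R\colon\Ls^{\FI}(m)\to\Ls L(m)$ compatible with commutators. If $\sigma(C_T)$ is the string link realizing a tree $T$ of degree $n$, then $Z(\sigma(C_T))=1+T+O(n+1)$.
\end{theoremIntro}

We deduce it from Habiro's elementary moves on one or two trees, which are also inputs of \cite{Dul26}. Two commuting leaf slides give $\STU^2$. A tree with one leg on each strand is an iterated commutator of chords, and this gives both $\IHX$ and the value of $Z$. We do not use Conant's theorem, Massuyeau's theorem, or any earlier form of $\IHX$ or $\STU^2$ for claspers.

Several ideas are borrowed. Sliding one tree past the others, and the computation for a leg crossing an $\STU^2$ relation, come from \cite[\S3]{Con08} and reappear in \cite{Dul26}. The interpretation of $\STU^2$ as a square of slides, and the reduction to one leg per strand, are used in \cite{Dul26}. The weighting by degree is that of the Dynkin operator of a graded Hopf algebra \cite{PR02}, and our induction follows the pattern of the diamond lemma \cite{Ber78}. Computing finite type invariants through commutators goes back to Stanford \cite{Sta96}. For earlier geometric forms of the relations and of tree preservation, see \cite{Gus00,Oht02,CT04,CST07,Kos20}.

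\subsection{Further directions}
Section \ref{sec:algebra} remains valid if $\oT$ is omitted throughout, so it also applies to framed diagrams. Theorem \ref{thmI:dynkin} shows that the kernel of $\iota$ in degree $n$ is annihilated by $n$. This kernel can be nonzero (Remark \ref{rem:sharp}), and it would be interesting to compute it. The presentations of the higher steps of the primitive filtration given in \cite{Dul26} are not needed for Theorem \ref{thm:main}, and we do not reprove them.

\subsection{Notations}
A subscript $n$ indicates the degree, and a subscript $\Q$ indicates tensoring with $\Q$. We write $O(n)$ for terms of degree at least $n$. In a product of diagrams or of string links, the first factor is on top.

\section{Primitive Lie algebra of Feynman diagrams}\label{sec:algebra}

After fixing notation for diagrams, we construct the map from rooted forests to trees in Section \ref{sec:rooted}. We sum over the roots in Section \ref{sec:trees}.

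\subsection{Algebras of diagrams}\label{sec:diagrams}
A \emph{forest} on $m$ strands is a uni-trivalent graph without cycles, with a cyclic order at each trivalent vertex (\emph{node}). Its univalent vertices (\emph{legs}) are attached at distinct points of $m$ vertical strands, and only their order along each strand matters. The \emph{size} of a forest is its number of trees, and its \emph{degree} is half its number of vertices. A tree of degree one is a \emph{chord}.

We record consecutive legs on a strand as a word, read from top to bottom. A bar separates two disjoint segments, as in $(ab\mid cd)$. The terms of a formula agree outside what is written. The symbol $[u,v]$ means that the edges $u$ and $v$ end at a new node, whose third edge continues in their place. The node is oriented so that the relations take the following form:
\begin{align*}
\oT:&\quad \text{a forest containing a chord whose two legs are adjacent on a strand},\\
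\AS:&\quad [u,v]+[v,u],\\
\IHX:&\quad [u,[v,w]]-[[u,v],w]-[v,[u,w]],\\
\STU:&\quad uv-vu-[u,v],\\
\STU^2:&\quad (ab-ba\mid[c,d])-([a,b]\mid cd-dc).
\end{align*}
Here $\AS$ and $\IHX$ may be applied anywhere in a tree. In $\STU$, the legs $u$ and $v$ lie on different trees. In $\STU^2$, we start from two trees, one carrying $a,c$ and the other carrying $b,d$, so that they are merged into one tree in each of the four terms.

Let $\As^{\FI}(m)$ be the free abelian group on forests modulo $\oT$, $\AS$, $\IHX$ and $\STU$. By \cite[Theorem 6]{BN95}, this is the usual group of chord diagrams modulo $\oT$ and $\mathrm{4T}$, or of all Feynman diagrams modulo $\oT$ and $\STU$. Its product is stacking, and its coproduct is
\[
\Delta(F)=\sum_J F_J\otimes F_{J^c},
\]
where $J$ runs over the sets of trees of $F$ and $F_J$ is the subforest formed by $J$. In particular, trees are primitive.

Both halves of an $\STU^2$ relation equal $(ab-ba\mid cd-dc)$ in $\As^{\FI}(m)$. Hence $\iota\colon\Ls^{\FI}(m)\to\As^{\FI}(m)$ is well defined, and its image consists of primitive elements.

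\subsection{Rooted forests}\label{sec:rooted}
A \emph{rooted forest} is a forest with one distinguished tree, the \emph{root}. An \emph{inversion} is a pair of legs on the same strand such that the lower one belongs to the root and the upper one does not. A rooted forest without inversions is \emph{sorted}; it is the product $T\cdot F'$ of its root $T$ with the remaining forest $F'$. A rooted forest that is not sorted has an inversion consisting of two adjacent legs.

When two trees merge, the merged tree is the root if one of the two was. With this convention, $\oT$, $\AS$, $\IHX$ and $\STU$ make sense for rooted forests, with any tree as the root. An $\STU^2$ relation \emph{of the root} is one in which the modified tree is the root, other trees being allowed. The \emph{size} of a relation is the largest size of its terms.

\begin{proposition}\label{prop:key}
There is a degree-preserving linear map $\varphi$ from the free abelian group on rooted forests to $\Ls^{\FI}(m)$ such that:
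\begin{enumerate}[label={\upshape(\roman*)}]
\item $\varphi(T)=T$ for a single tree $T$, and $\varphi$ vanishes on sorted forests of size at least $2$;
\item $\varphi$ vanishes on the rooted relations $\oT$, $\AS$, $\IHX$ and $\STU$, and on the $\STU^2$ relations of the root.
\end{enumerate}
\end{proposition}

\begin{proof}
In size $1$, part (i) defines $\varphi$, and (ii) is the definition of $\Ls^{\FI}(m)$. Let $k\geq2$, and suppose that $\varphi$ has been constructed and satisfies (i) and (ii) in sizes less than $k$. The letters $a,b,c,d$ will denote legs of the root, and $x,y$ legs of other trees.

\smallskip
\textbf{Definition in size $k$.} We use induction on the number of inversions. On sorted forests, $\varphi=0$. Otherwise we choose an adjacent inversion $xa$ and set
\begin{equation}\label{eq:slide}
\varphi(xa)=\varphi(ax)+\varphi([x,a]).
\end{equation}
Any other adjacent inversion $yb$ is disjoint from $xa$. By induction, the two choices give
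\begin{align*}
&\varphi(ax\mid by)+\varphi(ax\mid[y,b])+\varphi([x,a]\mid yb),\\
&\varphi(ax\mid by)+\varphi([x,a]\mid by)+\varphi(xa\mid[y,b]).
\end{align*}
Their difference is
\[
\varphi([x,a]\mid yb-by)-\varphi(xa-ax\mid[y,b]),
\]
which involves only forests of size $k-1$. If $x$ and $y$ lie on different trees, both terms equal $\varphi([x,a]\mid[y,b])$ by $\STU$. If they lie on the same tree, the difference vanishes by $\STU^2$ of the root. So \eqref{eq:slide} holds for every adjacent inversion. Together with $\AS$ in size $k-1$, this proves the $\STU$ relations of size $k$ in which one of the two legs belongs to the root.

\smallskip
\textbf{The other relations.} Let $\rho$ be any remaining relation of size $k$. We attach \emph{sites} to $\rho$: the segment containing the two legs of the chord for $\oT$, the displayed segment for $\STU$, and the two displayed segments for $\STU^2$. The relations $\AS$ and $\IHX$ have no site. Either all the legs in the sites of $\rho$ belong to the root, or none does. Counting each site as a single leg, all terms of $\rho$ have the same inversions, and we use induction on their number.

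If there are none, every term is sorted and has size at least $2$, so $\varphi(\rho)=0$. (An $\STU$ relation not involving the root has $k\geq3$.) Otherwise, undo one adjacent inversion in all the terms at once. This gives a relation $\rho'$ with fewer inversions, and \eqref{eq:slide} yields
\[
\varphi(\rho)=\varphi(\rho')+\varphi(e)=\varphi(e),
\]
where $e$ is the sum of the merged terms. These have size less than $k$, so it suffices to show that $e$ is a combination of the relations in (ii) of size less than $k$.

If two ordinary legs are exchanged, then $e$ is a relation of the same type as $\rho$ and of size $k-1$. Two sites never form an inversion. It remains to consider a leg exchanged with a site.

\emph{The site $uv$ of a $\oT$ relation.} If the chord is the root, then $e=[x,u]v+u[x,v]$. If it is not, then $e=[u,a]v+u[v,a]$. In each case the two terms contain the same tripod with opposite cyclic orders, so $e$ is an $\AS$ relation.

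\emph{The site $xy-yx-[x,y]$ of an $\STU$ relation.} Moving $a$ up past it gives
\[
e=\bigl([x,a]y-y[x,a]\bigr)+\bigl(x[y,a]-[y,a]x\bigr)-[[x,y],a].
\]
Modulo $\STU$ this is $[[x,a],y]+[x,[y,a]]-[[x,y],a]$, which vanishes modulo $\AS$ and $\IHX$.

\emph{A site of an $\STU^2$ relation.} By symmetry we may take the first site of
\[
\rho(a,b)=(ab-ba\mid[c,d])-([a,b]\mid cd-dc).
\]
Moving it up past $x$ gives
\[
e=\bigl([x,a]b+a[x,b]-[x,b]a-b[x,a]\bigm|[c,d]\bigr)-\bigl([x,[a,b]]\bigm|cd-dc\bigr).
\]
Since $[x,[a,b]]=[[x,a],b]+[a,[x,b]]$ modulo $\IHX$, this is $\rho([x,a],b)+\rho(a,[x,b])$, a sum of two $\STU^2$ relations of the root.
\end{proof}

\subsection{The Lie algebra of trees}\label{sec:trees}
Write $(F,T)$ for the forest $F$ rooted at its tree $T$. Define
\[
\Phi(F)=\sum_{T\text{ a tree of }F}\deg(T)\,\varphi(F,T),
\]
so that $\Phi$ vanishes on the empty forest $1$.

\begin{theorem}\label{thm:dynkin}
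The map $\Phi$ descends to $\As^{\FI}(m)$. For $\xi\in\Ls_n^{\FI}(m)$ we have $\Phi\iota(\xi)=n\xi$. For a primitive element $p$ of degree $n$, in $\As^{\FI}(m)$ or in $\As^{\FI}(m)_\Q$, we have $\iota\Phi(p)=np$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:key}, $\Phi$ vanishes on $\oT$, $\AS$ and $\IHX$. Consider an $\STU$ relation that merges $T_1$ and $T_2$ into $T_{12}$. Since $\deg T_{12}=\deg T_1+\deg T_2$, its image under $\Phi$ is the sum, over the trees $T$ of its first term, of $\deg(T)$ times the value of $\varphi$ on the same relation rooted at $T$. This is zero. So $\Phi$ descends, and $\Phi\iota(T)=\deg(T)\,T$ for every tree $T$.

For the last claim, we show that every rooted forest $(F,T)$ satisfies
\begin{equation}\label{eq:convolution}
F=\sum_{J\ni T}\iota\varphi(F_J,T)\cdot F_{J^c}\qquad\text{in }\As^{\FI}(m).
\end{equation}
If $F$ is sorted, only $J=\{T\}$ contributes, and the identity holds. Now undo an adjacent inversion $xa$. The left side changes by the merged forest $F'$. On the right, the terms in which $J$ omits the tree of $x$ are unchanged. By \eqref{eq:slide}, the others change by the terms of the right side for $F'$. Thus \eqref{eq:convolution} follows by induction on the size and on the number of inversions.

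Multiply \eqref{eq:convolution} by $\deg T$ and sum over $T$. For $F$ of degree $n$, this gives
\[
nF=\sum_J\iota\Phi(F_J)\cdot F_{J^c}=\mu\circ(\iota\Phi\otimes\id)\circ\Delta(F),
\]
where $\mu$ is the product. This identity is linear in $F$. If $\Delta(p)=p\otimes1+1\otimes p$, it reads $np=\iota\Phi(p)$.
\end{proof}

Given trees $T$ and $T'$, pass from $TT'$ to $T'T$ by raising the legs of $T'$ past those of $T$, one exchange at a time. An exchange $uv\to vu$ produces a tree $[u,v]$. If $Y_1,\dots,Y_s$ are the trees produced, then $\STU$ gives
\begin{equation}\label{eq:commutator}
TT'-T'T=Y_1+\dots+Y_s\qquad\text{in }\As^{\FI}(m).
\end{equation}

\begin{corollary}\label{cor:primitive}
The formula $[T,T']=Y_1+\dots+Y_s$ defines a Lie bracket on $\Ls^{\FI}(m)_\Q$, and $\iota\colon\Ls^{\FI}(m)_\Q\to\Prim(\As^{\FI}(m)_\Q)$ is an isomorphism of graded Lie algebras.
\end{corollary}

\begin{proof}
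In degree $n$, the map $\frac1n\Phi$ is inverse to $\iota$. By \eqref{eq:commutator}, the stated bracket is the commutator transported along $\iota$.
\end{proof}

\begin{remark}\label{rem:sharp}
The factor $n$ cannot be dropped in general. Take two chords $ac$ and $bd$, with $a,b$ on one strand and $c,d$ on another. The tripods $([a,b]\mid cd)$ and $(ab\mid[c,d])$ are equal in $\As^{\FI}(2)$, since each is the parallel pair of chords minus the crossed pair. They are distinct in $\Ls^{\FI}_2(2)$: modulo $\AS$, every $\STU^2$ relation of degree two is divisible by $2$, so they remain independent in $\Ls^{\FI}_2(2)\otimes\Z/2$.
\end{remark}

\section{The rational Goussarov--Habiro Lie algebra of string links}

\subsection{Clasper calculus and realization of trees}

\subsubsection{Claspers}
By a \emph{clasper} of degree $n$ for a string link $\gamma$ we mean a simple tree clasper. This is an embedded disk made of $n+1$ leaves, $n-1$ nodes and bands (\emph{edges}), arranged as a uni-trivalent tree. The string link crosses each leaf once, transversally, and misses the rest of the disk. Surgery along $C$ changes $\gamma$ only in a regular neighbourhood of $C$, and the result is denoted by $\gamma^C$. The surgeries of degree one are the crossing changes. We write $\sigma(C)=1^C$, where $1$ is the trivial string link.

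We use the following standard facts.
\begin{enumerate}[label={\upshape(C\arabic*)}]
\item\label{C:group} The monoid $L(m)/C_{n+1}$ is a group, in which commutators of $C_p$-trivial and $C_q$-trivial elements are $C_{p+q}$-trivial \cite[Theorem 5.4]{Hab00}. In particular, $\Ls_nL(m)$ is central, and $ghg^{-1}h^{-1}$ induces the Lie bracket of $\Ls L(m)$.
\item\label{C:homotopy} If $C$ has degree $n$, passing an edge of $C$ through $\gamma$ or through an edge of $C$ preserves the $C_{n+1}$-class of $\gamma^C$ \cite[Theorem 4.3]{Hab00}.
\item\label{C:twist} If $C$ has degree $n$, inserting a half-twist in an edge changes the sign of $[\sigma(C)]\in\Ls_nL(m)$ \cite[Theorem 4.7]{Hab00}.
\item\label{C:slide} Let $C$ and $C'$ be disjoint claspers for $1$ whose degrees add up to $n$. Passing an edge of $C$ through an edge of $C'$ preserves the $C_{n+1}$-class of $\sigma(C\cup C')$. Sliding a leaf of $C$ past an adjacent leaf of $C'$ changes this class by the factor $\sigma(Y)$. Here $Y$ is the clasper of degree $n$ obtained from $C\cup C'$ by a fixed modification in a ball around the two leaves, which joins their edges at a new node carrying a single leaf.
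\end{enumerate}
For \ref{C:slide}, see Propositions 4.4 and 4.6 of \cite{Hab00} and their proofs. It is stated in this form in \cite[\S2.2]{MY14}; see also \cite[Lemma 2.2]{MY12}.

For $C_n$-equivalent string links $\gamma$ and $\gamma'$, put $\delta(\gamma',\gamma)=[\gamma'\gamma^{-1}]\in\Ls_nL(m)$. Then $\delta(\gamma'',\gamma)=\delta(\gamma'',\gamma')+\delta(\gamma',\gamma)$.

\subsubsection{Signs}
Call a clasper \emph{positive} if it can be oriented so that $\gamma$ crosses every leaf positively. This orientation gives a cyclic order at each node, so a positive clasper has an underlying tree diagram. Every tree diagram arises in this way, and every clasper can be made positive by inserting half-twists next to some of its leaves.

\begin{lemma}\label{lem:r}
Let $C$ be a positive clasper for $\gamma$, with diagram $T$ of degree $n$. The element $r(T)=\delta(\gamma^C,\gamma)\in\Ls_nL(m)$ depends only on $T$. The map $r$ satisfies $\oT$ and $\AS$, and its values generate $\Ls_nL(m)$.
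\end{lemma}

\begin{proof}
Slide the leaves of $C$ up the strands, keeping their order, and use \ref{C:homotopy} to pull the rest of $C$ into a collar of the top of the cylinder. This shows that $\delta(\gamma^C,\gamma)=[\sigma(C')]$ for a positive clasper $C'$ for $1$ with diagram $T$.

Take two such claspers for $1$. After an isotopy, their leaves and nodes agree as oriented disks. Since the cylinder is simply connected, \ref{C:homotopy} lets us make the cores of their edges agree too. The edges then differ by full twists, which have no effect by \ref{C:twist}. So $r(T)$ is well defined.

Inserting half-twists in the three edges at a node gives a positive clasper with the opposite cyclic order at that node. Hence \ref{C:twist} implies $\AS$. Changing the crossing of a kink does not change the string link, which gives $\oT$. Finally, by \ref{C:homotopy} and \ref{C:twist}, any surgery of degree $n$ changes a string link by some $\pm r(T)$. So these elements generate $\Ls_nL(m)$.
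\end{proof}

Two signs are fixed once and for all. First, any two positive claspers of degree one have the same local model, so their surgeries change a crossing in the same direction. Put $\lambda=1$ if the change is from negative to positive, and $\lambda=-1$ otherwise.

Second, consider a leaf slide $uv\to vu$ between two positive claspers for $1$. Let $\gamma_{uv}$ and $\gamma_{vu}$ be the results of surgery on both claspers before and after the slide. By \ref{C:slide},
\begin{equation}\label{eq:geomslide}
\delta(\gamma_{uv},\gamma_{vu})=\kappa\,r([u,v]),\qquad\kappa=\pm1.
\end{equation}
The sign $\kappa$ does not depend on the claspers. Indeed, both leaves are positive, so the oriented picture in the ball is always the same. The half-twists that turn $Y$ into a positive clasper with diagram $[u,v]$ can all be inserted inside that ball.

For a tree $T$ of degree $n$, define
\[
R(T)=\lambda^n\kappa^{n-1}\,r(T).
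\]
Thus $R(T)=[\sigma(C_T)]$, where $C_T$ is a positive clasper with diagram $T$, given one extra half-twist if $\lambda^n\kappa^{n-1}=-1$. This sign plays the role of the half-twist convention of \cite{Dul26}.

\subsubsection{One leg on each strand}\label{sec:local}
Let $T$ be a tree of degree $n$ on $m$ strands. Number its legs $0,\dots,n$, and let $\widehat T$ be the same tree on $n+1$ strands, with leg $i$ on strand $i$. We make two observations.

First, let $t_i$ be the chord joining strands $0$ and $i$. If two trees meet only one common strand, and each has a single leg there, then their commutator \eqref{eq:commutator} is a single tree. Splitting off the node next to strand $0$, and repeating, we obtain $\widehat T$ from $t_1,\dots,t_n$ by iterating commutators of this kind. In these terms, an $\IHX$ relation among trees with one leg on each strand is a Jacobi identity.

Second, pull a short arc around each leg of $T$ out along a finger, into a small upright cylinder. This gives an orientation-preserving embedding $f$ of the cylinder into itself. Its image meets the trivial $m$-strand string link exactly in these $n+1$ arcs, which form the image of the trivial $(n+1)$-strand string link, with matching orientations. Replacing the arcs by the image of another string link defines a map
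\[
f\colon L(n+1)\longrightarrow L(m),\qquad f(1)=1.
\]
It carries claspers to claspers, so it preserves $C_k$-equivalence for every $k$. It sends a positive clasper with diagram $\widehat T$ to a positive clasper with diagram $T$. Inserting strand $i$ at the position of leg $i$ also defines a linear map $f_*\colon\As^{\FI}(n+1)\to\As^{\FI}(m)$, with $f_*\widehat T=T$.

\subsubsection{Realizing tree diagrams}
\begin{theorem}\label{thm:realization}
The map $R$ descends to a surjection $\Ls^{\FI}(m)\to\Ls L(m)$. With the notation of \eqref{eq:commutator}, we have $[R(T),R(T')]=R(Y_1)+\dots+R(Y_s)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:r} gives $\oT$, $\AS$ and surjectivity. Since $R$ and $r$ differ by a sign depending only on the degree, the other relations may be checked on either map.

\smallskip
\textbf{The relation $\STU^2$.} Realize the two trees of $(ab\mid cd)$ by disjoint positive claspers. The slides $ab\to ba$ and $cd\to dc$ take place in disjoint balls, so performing them in either order gives the same pair of claspers. By \eqref{eq:geomslide},
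\[
r([a,b]\mid cd)+r(ba\mid[c,d])=r(ab\mid[c,d])+r([a,b]\mid dc),
\]
which is $\STU^2$.

\smallskip
\textbf{Commutators.} Let $T$ and $T'$ have degrees $p$ and $q$. Realize them by positive claspers $C$ and $C'$, with $C$ above $C'$, and translate $C'$ upwards past $C$. In general position, the only events are crossings between an edge of $C$ and an edge of $C'$, and leaf slides. By \ref{C:slide} and \eqref{eq:geomslide},
\[
[r(T),r(T')]=\delta\bigl(\sigma(C)\sigma(C'),\sigma(C')\sigma(C)\bigr)=\kappa\sum_i r(Y_i),
\]
where the $Y_i$ are the trees produced by the slides. By $\STU^2$, the sum does not depend on the order of the slides, since any two orders are related by commuting disjoint slides. Multiplying by $\lambda^{p+q}\kappa^{p+q-2}$ gives the formula for $R$.

\smallskip
\textbf{The relation $\IHX$.} Using $\AS$, write the relation as $T_1+T_2+T_3$, where the three trees have the same legs. By the commutator formula and Section \ref{sec:local}, each $R(\widehat T_j)$ is the corresponding iterated bracket of $R(t_1),\dots,R(t_n)$. The Jacobi identity in $\Ls L(n+1)$ gives $\sum_j r(\widehat T_j)=0$.

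In other words, surgery along three stacked positive claspers with diagrams $\widehat T_j$ yields a $C_{n+1}$-trivial string link. Its image under $f$ is also $C_{n+1}$-trivial. By Lemma \ref{lem:r}, applied to the three claspers in turn, the class of that image is $\sum_j r(T_j)$. Hence this sum is zero.
\end{proof}

\subsection{The Kontsevich integral and tree preservation}
For a singular string link $s$, let $\partial s\in\Z L(m)$ be the alternating sum of its resolutions, and let $D(s)$ be its chord diagram. Let $J_n\subset\Z L(m)$ be spanned by the elements $\partial s$, where $s$ has $n$ double points. We need two more standard facts.
\begin{enumerate}[label={\upshape(K\arabic*)}]
\item\label{K:Z} The Kontsevich integral $Z$ is a multiplicative map from $L(m)$ to the degree completion of $\As^{\FI}(m)_\Q$. If $s$ has $n\geq0$ double points, then $Z(\partial s)=D(s)+O(n+1)$ \cite{Kon93,BN95,BN97}.
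\item\label{K:J} The difference of two $C_n$-equivalent string links lies in $J_n$ \cite[Corollary 6.8]{Hab00}.
\end{enumerate}
It follows that $Z(\gamma)=1+Z_n(\gamma)+O(n+1)$ for $\gamma\in L_n(m)$, and that $Z_n(\gamma)$ depends only on the $C_{n+1}$-class of $\gamma$. So we obtain an additive map
\[
Z^{GH}\colon\Ls L(m)\longrightarrow\As^{\FI}(m)_\Q,\qquad[\gamma]\longmapsto Z_n(\gamma).
\]
It preserves brackets. Indeed, if $g=1+x+O(p+1)$ and $h=1+y+O(q+1)$, with $x$ and $y$ of degrees $p$ and $q$, then $ghg^{-1}h^{-1}=1+xy-yx+O(p+q+1)$.

\begin{theorem}\label{thm:preservation}
For every tree $T$ of degree $n$, we have $Z(\sigma(C_T))=1+T+O(n+1)$. That is, $Z^{GH}\circ R=\iota$.
\end{theorem}

\begin{proof}
For a chord, this follows from \ref{K:Z} and the definition of $\lambda$. The tree $\widehat T$ is an iterated commutator of chords, and both $R$ and $Z^{GH}$ respect commutators. So the statement holds for $\widehat T$.

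Let $\beta=\sigma(C_{\widehat T})\in L_n(n+1)$. By \ref{K:J}, we can write $\beta-1=\sum_i c_i\,\partial s_i$, where each $s_i$ has $n$ double points. By \ref{K:Z}, $\sum_i c_iD(s_i)=Z_n(\beta)=\widehat T$. Now apply the embedding $f$. The string link $f(\beta)$ represents $R(T)$, and $f(\beta)-1=\sum_i c_i\,\partial f(s_i)$. The chord diagram of $f(s_i)$ is $f_*D(s_i)$, so
\[
Z_n(f(\beta))=\sum_i c_i\,f_*D(s_i)=f_*\widehat T=T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:primitive}, $\iota$ is an isomorphism of graded Lie algebras from $\Ls^{\FI}(m)_\Q$ onto $\Prim(\As^{\FI}(m)_\Q)$. By Theorem \ref{thm:realization}, $R\colon\Ls^{\FI}(m)_\Q\to\Ls L(m)_\Q$ is a surjective morphism of graded Lie algebras. Since $Z^{GH}\circ R=\iota$ is injective, $R$ is injective too, and its inverse is $\iota^{-1}\circ Z^{GH}$.
\end{proof}

\section{Application to the rational Goussarov--Habiro conjecture}

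By \ref{K:J}, there is a comparison map
\[
\chi_n\colon\Ls_nL(m)\longrightarrow J_n/J_{n+1},\qquad[\gamma]\longmapsto[\gamma-1].
\]
The Goussarov--Habiro conjecture for string links amounts to the injectivity of all the maps $\chi_n$. Massuyeau proved the rational version by means of dimension subgroups. As in \cite{Dul26}, it also follows from Theorem \ref{thm:main}.

\begin{corollary}[Massuyeau \cite{Mas07}]
The map $\chi_n\otimes\Q$ is injective for all $m,n\geq1$.
\end{corollary}

\begin{proof}
By \ref{K:Z}, $Z_n$ induces a map on $J_n/J_{n+1}$, and $Z^{GH}=Z_n\circ\chi_n$ in degree $n$. By Theorem \ref{thm:main}, $Z^{GH}$ is injective on $\Ls L(m)_\Q$.
\end{proof}

\end{document}
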